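\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\m{{\mathfrak{m}}}
\def\oS{{\overline{S}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{The addition theorem for tame arrangements\\ via logarithmic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abe's addition theorem for tame arrangements, over any
field and with arbitrary multiplicities. Under its hypotheses, the tameness of all
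three arrangements involved is decided by their logarithmic $1$-forms, and for
$1$-forms the theorem follows from one depth estimate used twice. Neither the
surjection theorem nor the Euler and $C$-sequences of higher forms are needed.
The same tools give Abe's second addition theorem, his restriction theorem and his
Ziegler-Yoshinaga type results.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and a finite set $\A$ of linear hyperplanes in $V=\K^\ell$. We write
$S=\K[x_1,\ldots,x_\ell]$ for the coordinate ring, $\Omega_V^p$ for the module of
polynomial $p$-forms, and $\alpha_K$ for a linear form with kernel $K$. Given a
multiplicity $m:\A\to\Z_{>0}$, put $Q:=\prod_{K\in\A}\alpha_K^{m(K)}$. An ordinary
arrangement is the case $m\equiv1$, and then $m$ is dropped from the notation.

\begin{define}
The \textbf{logarithmic $p$-forms} of the multiarrangement $(\A,m)$ are the elements of
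$$
\Omega^p(\A,m):=\{\omega\in\tfrac1Q\Omega_V^p\mid
Q\,d\alpha_K\wedge\omega\in\alpha_K^{m(K)}\Omega_V^{p+1}\ (\forall K\in\A)\}.
$$
We call $(\A,m)$ \textbf{free} if $\Omega^1(\A,m)$ is a free module, and \textbf{tame} if
$\pd_S\Omega^p(\A,m)\le p$ for every $p$. It is \textbf{locally free along} a hyperplane
$H$ if, for each $0\ne x\in H$, the set $\A_x:=\{K\in\A\mid x\in K\}$ is free with the
multiplicity induced by $m$.
\label{def}
\end{define}

Tameness goes back to Orlik and Terao \cite{OT}. Musta\c{t}\u{a} and Schenck \cite{MS}
established it for locally free arrangements with $\pd_S\Omega^1(\A)=1$, and
Abe \cite{A} showed how to build tame arrangements one hyperplane at a time.
Our purpose is to simplify the proof of his addition theorem.

For $H\in\A$, let $m'$ be obtained from $m$ by lowering $m(H)$ by one, a hyperplane of
multiplicity zero being discarded. Let $\A^H:=\{K\cap H\mid H\ne K\in\A\}$, let $m^*$ be
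its Euler multiplicity (Definition \ref{Euler}), and put $\oS:=S/\alpha_HS$. If
$m\equiv1$, then $(\A,m')$ is $\A\setminus\{H\}$ and $(\A^H,m^*)$ is $\A^H$.

\begin{theorem}[Addition theorem, Theorems 1.5 and 3.1, \cite{A}]
Let $(\A,m)$ and $(\A,m')$ be locally free along $H$. If $(\A,m')$ is tame, then so are
$(\A,m)$ and $(\A^H,m^*)$.
\label{main}
\end{theorem}

The proof in \cite{A} alternates, for $p=1,2,\ldots$, between two left exact sequences of
$p$-forms. One is the Euler sequence of \cite{AD}. The other is the $C$-sequence, which
is constructed by identifying forms with higher order derivations. Their right exactness
comes from the surjection theorem of \cite{A2}, whose proof uses sheaf cohomology and an
induction over localizations.

We compare the three multiarrangements only for $p=1$. Local freeness along $H$ confines
the non-free locus to finitely many lines, and then tameness just means
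$\pd\Omega^1\le1$ (Corollary \ref{criterion}). Next, the depth lemma shows that
$\Omega^1(\A,m)/\Omega^1(\A,m')$ is a reflexive $\oS$-module. Its rank is one, so it is
$\oS$, and the bound $\pd\Omega^1\le1$ passes from $m'$ to $m$. Thus no residue map has to
be constructed or shown to be surjective. The same depth estimate, applied once more,
handles the restriction. Besides the definition of $m^*$, we quote only textbook
commutative algebra.

The other main theorems of \cite{A} follow with little extra work. They play no part in the
proof of Theorem \ref{main}.

\begin{theorem}[Theorems 1.6, 1.8, 3.3 and 3.4, \cite{A}]
Let $(\A,m')$ be tame.
\begin{itemize}
\item[(1)] If $(\A,m')$ is locally free along $H$ and $(\A^H,m^*)$ is tame, then $(\A,m)$
is tame.
\item[(2)] If $(\A,m)$ is tame and locally free along $H$, then $(\A^H,m^*)$ is tame.
\end{itemize}
\label{second}
\end{theorem}

For $\ell=4$ the restriction is always tame, so (1) contains Theorem 1.10 (1) of \cite{A}.
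In the next statement $m^H(X):=|\{K\in\A\mid K\supset X\}|-1$, for $X\in\A^H$, is
Ziegler's multiplicity \cite{Z}.

\begin{theorem}[Theorems 1.9, 1.10 (2) and Corollary 1.11, \cite{A}]
Let $\A$ be locally free along $H\in\A$, and consider the conditions
\begin{itemize}
\item[(1)] $\A$ is tame,
\item[(2)] $\pd_S\Omega^1(\A)\le1$,
\item[(3)] $(\A^H,m^H)$ is tame,
\item[(4)] $\pd_{\oS}\Omega^1(\A^H,m^H)\le1$.
\end{itemize}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$. For $\ell\ge5$ all four are
equivalent.
\label{ZY}
\end{theorem}

Our tools have the following sources. Lemma \ref{wedge} is a case of Lebelt's results on
exterior powers \cite{L}; we prove it directly, without his complexes. Those results were
applied to arrangements in \cite{MS}, and in the presence of a non-free locus by Denham
and Schulze. Corollary \ref{criterion} is implicit in their proof of Proposition 2.9 in
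\cite{DS}. The equivalence $(1)\Leftrightarrow(2)$ above appears in \cite{A} for $\ell\ge5$,
but it is reached there through the Ziegler restriction and is not used for addition.
A depth argument like that of Lemma \ref{quotient} was applied to the Ziegler restriction
by Schulze (proof of Theorem 10, \cite{Sch}). The quotient
$\Omega^1(\A)/\Omega^1(\A\setminus\{H\})$ is the residue ideal of Abe and Murai \cite{AM},
and its cyclicity for free $\A\setminus\{H\}$ is found in \cite{AD} and \cite{A2}. What we
contribute is the reduction of the whole of Theorem \ref{main} to $1$-forms, and the
resulting proof.

In \S2 we collect standard facts on reflexive modules and logarithmic forms.
Theorems \ref{main} and \ref{second} are proved in \S3, and Theorem \ref{ZY} in \S4.

\section{Preliminaries}

All modules are finitely generated, and $\m:=(x_1,\ldots,x_\ell)$. A module or a map has a
property \textbf{at} a prime $P$ if its localization at $P$ has it. The zero module has
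infinite depth. Arrangements need not be essential.

\begin{prop}[\S\S1.2--1.4, \cite{BH}, and Chapter VII, \S4, \cite{B}]
The following hold over $S$, $\oS$ and their localizations.
\begin{itemize}
\item[(1)] $\pd G_P+\depth G_P=\hgt P$ if $G_P\ne0$. In particular
$\pd_SG=\pd_{\oS}G+1$ for a nonzero $\oS$-module $G$, and likewise at each prime.
\item[(2)] If $0\to G\to F\to N\to0$ is exact, then $\pd F\le\max\{\pd G,\pd N\}$,
$\pd N\le\max\{\pd G+1,\pd F\}$, and
$$\depth N_P\ge\min\{\depth G_P-1,\ \depth F_P\}.$$
\item[(3)] $G$ is reflexive if and only if $\depth G_P\ge\min\{2,\hgt P\}$ for all $P$.
In that case $\pd G_P\le\max\{0,\hgt P-2\}$.
\item[(4)] A torsion-free module is reflexive if and only if it is the intersection of its
localizations at primes of height one. A map which is bijective at all such primes induces
an isomorphism of double duals.
\item[(5)] A reflexive module of rank one is free.
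\end{itemize}
\label{CA}
\end{prop}

Let us unwind Definition \ref{def}. For $K\in\A$ choose coordinates with $\alpha_K=x_1$,
and let $F_K$ be the free $S_{(\alpha_K)}$-module with basis
\begin{equation}
dx_1/x_1^{m(K)},\ dx_2,\ \ldots,\ dx_\ell.
\label{basis}
\end{equation}
Then a rational $p$-form is logarithmic exactly when it has no poles outside the
hyperplanes of $\A$ and lies in $\wedge^pF_K$ for all $K\in\A$. In particular, products of
logarithmic forms are logarithmic.

\begin{lemma}
Let $P\subset S$ be a prime ideal.
\begin{itemize}
\item[(1)] $\Omega^p(\A,m)_P$ does not change if we discard a hyperplane $K$ with
$\alpha_K\notin P$.
\item[(2)] $\Omega^p(\A,m)$ is reflexive and equals $(\wedge^p\Omega^1(\A,m))^{**}$. So it
equals $\wedge^p\Omega^1(\A,m)$ at every prime at which $\Omega^1(\A,m)$ is free.
\item[(3)] Let $(\A,m)$ be locally free along $H$. If $\hgt P\le\ell-2$, or if
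$\alpha_H\in P\ne\m$, then $\Omega^1(\A,m)$ is free at $P$.
\end{itemize}
\label{local}
\end{lemma}

\noindent
\textbf{Proof}.
(1) The finitely many conditions in Definition \ref{def} commute with localization, and
$\alpha_K$ is a unit at $P$.

(2) By (1), the localization of $\Omega^p(\A,m)$ at a prime $P$ of height one is
$\wedge^pF_K$ if $P=(\alpha_K)$ with $K\in\A$, and $(\Omega_V^p)_P$ otherwise. Now use
Proposition \ref{CA} (4).

(3) In both cases $\alpha_H$ and the linear forms in $P$ span a proper subspace of $V^*$,
so they have a common zero $x\ne0$. By (1) we may replace $\A$ by $\A_x$, which is free.
\owari
\medskip

From now on we fix $H\in\A$ and coordinates with $\alpha:=\alpha_H=x_1$. Forms are graded
by $\deg x_i=1$ and $\deg dx_i=0$.

\begin{define}[\cite{ATW}]
For $X\in\A^H$, regard $\A_X:=\{K\in\A\mid K\supset X\}$ as an arrangement in the plane
$V/X$. Its modules of logarithmic $1$-forms for $m$ and for $m'$ are free, with homogeneous
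bases of degrees $(-d,-e)$ and $(1-d,-e)$ respectively, for some integers $d,e$. The
\textbf{Euler multiplicity} is $m^*(X):=e$.
\label{Euler}
\end{define}

For $m\equiv1$ we have $(d,e)=(|\A_X|-1,1)$, so $m^*\equiv1$. Put
$$
M:=\Omega^1(\A,m),\qquad M':=\Omega^1(\A,m'),\qquad M'':=\Omega^1(\A^H,m^*).
$$
By (\ref{basis}), we have $\alpha M\subset M'\subset M$, and the $\oS$-module $M/M'$ has
rank one. If $\omega=\sum f_i\,dx_i\in M$, then $f_2,\ldots,f_\ell$ have no pole along $H$,
so $\overline\omega:=\sum_{i\ge2}(f_i|_H)\,dx_i$ is a rational form on $H$. The next lemma
restates Definition \ref{Euler} in terms of this map (cf.\ \cite{ATW}, \cite{AD}).

\begin{lemma}
The map $\omega\mapsto\overline\omega$ induces an injection $M'/\alpha M\to M''$ which is
bijective at every height one prime of $\oS$.
\label{restriction}
\end{lemma}

\noindent
\textbf{Proof}.
By (\ref{basis}), a form $\omega\in M'$ has $\overline\omega=0$ if and only if
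$\omega/\alpha\in M$. As $M''$ is reflexive, it remains to show that the image
$\overline{M'}$ agrees with $M''$ at each height one prime of $\oS$. By Lemma
\ref{local} (1) we may assume that $\A=\{H\}$, where this is clear, or that $\A=\A_X$ with
$X=\{x_1=x_2=0\}\in\A^H$. In the second case $dx_3,\ldots,dx_\ell$ split off as free
summands, and the remaining summands are extended from the variables $x_1,x_2$. So let
$\ell=2$. Then $\overline{M'}\simeq M'/\alpha M$ is a graded subspace of
$\K[x_2^{\pm1}]\,dx_2$ with Hilbert series
$$
\frac{(t^{1-d}+t^{-e})-t(t^{-d}+t^{-e})}{(1-t)^2}=\frac{t^{-e}}{1-t}.
$$
Hence $\overline{M'}=\K[x_2]\,dx_2/x_2^e=M''$.
\owari

\section{Addition and restriction theorems for tameness}

First let us reduce tameness to a condition on $1$-forms.

\begin{lemma}[cf.\ \cite{L}]
Let $0\to S^r\to S^n\to G\to0$ be exact and let $p\ge0$. If $G$ is free at all primes of
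height at most $p+1$, then $\pd_S\wedge^pG\le p$ and $\wedge^pG$ is reflexive.
\label{wedge}
\end{lemma}

\noindent
\textbf{Proof}.
We use induction on $p+r$. If $p=0$ or $r=0$, then $\wedge^pG$ is free. Otherwise omit the
last relation, to get $F:=S^n/S^{r-1}$ and an exact sequence
$0\to S\stackrel{s}{\to}F\to G\to0$. It splits wherever $G$ is free, so the induction
hypothesis applies to $\wedge^pF$ as well as to $\wedge^{p-1}G$. Since
$\wedge G=(\wedge F)/(s)$ and $s\wedge s=0$, there is an exact sequence
$$
\wedge^{p-1}G\stackrel{s\wedge}{\longrightarrow}\wedge^pF\longrightarrow\wedge^pG
\longrightarrow0.
$$
The first map is injective, because it is so over the field of fractions and its source is
torsion-free. Therefore $\pd_S\wedge^pG\le p$. So $\wedge^pG$ has depth at least two at
primes of height at least $p+2$. It is free at all other primes, hence reflexive.
\owari

\begin{cor}
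Assume that $\Omega^1(\A,m)$ is free at all primes of height at most $\ell-2$. Then $(\A,m)$
is tame if and only if $\pd_S\Omega^1(\A,m)\le1$.
\label{criterion}
\end{cor}

\noindent
\textbf{Proof}.
The condition is part of tameness. Conversely, assume it. For $p\le\ell-3$, Lemmas
\ref{wedge} and \ref{local} (2) show that $\Omega^p(\A,m)=\wedge^p\Omega^1(\A,m)$ has
projective dimension at most $p$. For $p\ge\ell-2$ this bound holds for every reflexive
module.
\owari
\medskip

Here is the depth estimate.

\begin{lemma}
Let $F$ and $G$ be reflexive $S$-modules with $\alpha F\subset G\subset F$. Assume that
$\pd_SG\le\ell-3$ and that $G$ is free at all primes $P$ with $\alpha\in P\ne\m$. Then
$F/G$ is a reflexive $\oS$-module.
\label{quotient}
\end{lemma}

\noindent
\textbf{Proof}.
Let $P\ni\alpha$ be a prime of height $h$, so that its image in $\oS$ has height $h-1$.
The hypotheses give $\depth G_P\ge\min\{3,h\}$ and $\depth F_P\ge\min\{2,h\}$. Thus
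$\depth(F/G)_P\ge\min\{2,h-1\}$, and Proposition \ref{CA} (3) applies.
\owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
In dimension at most three every multiarrangement is tame, by Proposition \ref{CA} (3).
So let $\ell\ge4$. Then $\pd_SM'\le1\le\ell-3$. By Lemma \ref{local} (3), both $M$ and $M'$
have the freeness required in Corollary \ref{criterion} and Lemma \ref{quotient}.

Apply Lemma \ref{quotient} to $M'\subset M$. The $\oS$-module $M/M'$ is reflexive of rank
one, so there is an exact sequence
$$
0\longrightarrow M'\longrightarrow M\longrightarrow\oS\longrightarrow0.
$$
Hence $\pd_SM\le1$, and $(\A,m)$ is tame by Corollary \ref{criterion}.

Now Lemma \ref{quotient} applies to $\alpha M\subset M'$ too. So $M'/\alpha M$ is
reflexive, and Lemma \ref{restriction} with Proposition \ref{CA} (4) gives an exact sequence
$$
0\longrightarrow M\stackrel{\cdot\alpha}{\longrightarrow}M'\longrightarrow M''
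\longrightarrow0.
$$
Thus $\pd_SM''\le2$, and $\pd_{S_P}M''_P\le1$ whenever $\alpha\in P\ne\m$. Over $\oS$ this
says that $\pd_{\oS}M''\le1$ and that $M''$ is free away from $\m$. By Corollary
\ref{criterion}, $(\A^H,m^*)$ is tame.
\owari
\medskip

In Theorem \ref{second} only one of the two multiarrangements is assumed to be locally free
along $H$. So we apply Lemma \ref{quotient} to $p$-forms. By (\ref{basis}) we can form the
$\oS$-modules
$$
L^p:=\Omega^p(\A,m)/\Omega^p(\A,m'),\qquad N^p:=\Omega^p(\A,m')/\alpha\Omega^p(\A,m).
$$

\begin{lemma}
For $p\ge1$, the double duals of $L^p$ and $N^p$ over $\oS$ are isomorphic to
$\Omega^{p-1}(\A^H,m^*)$ and $\Omega^p(\A^H,m^*)$ respectively.
\label{hull}
\end{lemma}

\noindent
\textbf{Proof}.
The exterior product induces maps
$$
L^1\otimes\wedge^{p-1}N^1\to L^p,\qquad\wedge^pN^1\to N^p.
$$
Let $P\ni\alpha$ be a prime of height two. Then $M_P$ and $M'_P$ are free, so
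$L^1_P\simeq\oS_P$ by Proposition \ref{CA} (1). Choose a basis $e_1,\ldots,e_\ell$ of $M_P$
such that $e_1$ generates $L_P^1$ and $e_2,\ldots,e_\ell\in M'_P$. Then
$\alpha e_1,e_2,\ldots,e_\ell$ is a basis of $M'_P$. By Lemma \ref{local} (2), the products
$e_{i_1}\wedge\cdots\wedge e_{i_p}$ with $i_1<\cdots<i_p$ which involve $e_1$ form an
$\oS_P$-basis of $L^p_P$, and the others form one of $N^p_P$. So both maps are bijective
at $P$. The same is true of $L^1\to(L^1)^{**}\simeq\oS$, and of $N^1\to M''$ by Lemma
\ref{restriction}. Now take double duals and use Lemma \ref{local} (2).
\owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{second}}.
By reflexivity we need only consider $1\le p\le\ell-3$. In each case Lemma \ref{local} (2)
and (3) supply the freeness required in Lemma \ref{quotient}.

(1) Lemma \ref{quotient} with $G=\Omega^p(\A,m')$ shows that $L^p$ is reflexive. So
$L^p\simeq\Omega^{p-1}(\A^H,m^*)$, whence $\pd_SL^p\le p$ and $\pd_S\Omega^p(\A,m)\le p$.

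(2) Lemma \ref{quotient} with $G=\alpha\Omega^p(\A,m)$ shows that $N^p$ is reflexive. So
$N^p\simeq\Omega^p(\A^H,m^*)$. The tameness of $(\A,m)$ and $(\A,m')$ gives
$\pd_SN^p\le p+1$, that is, $\pd_{\oS}N^p\le p$.
\owari

\section{Ziegler restrictions and tameness}

In this section $m\equiv1$ and $Z:=\Omega^1(\A^H,m^H)$. Again only $1$-forms are needed.
By (\ref{basis}), contraction with the Euler vector field,
$\sum f_i\,dx_i\mapsto\sum x_if_i$, maps $M$ to $S$, and it sends $d\alpha/\alpha$ to $1$.
Writing $E$ for its kernel, we get $M=S\,d\alpha/\alpha\oplus E$. Put $N:=E/\alpha E$.
A minimal graded free resolution of $E$ stays exact and minimal modulo $\alpha$, so for
$\ell\ge2$ we have
\begin{equation}
\pd_SM=\pd_SE=\pd_{\oS}N.
\label{pdE}
\end{equation}

\begin{lemma}[cf.\ \cite{Z}]
The map $\omega\mapsto\overline\omega$ induces an injection $N\to Z$ which is bijective at
every height one prime of $\oS$.
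\label{Ziegler}
\end{lemma}

\noindent
\textbf{Proof}.
Let $\omega=\sum f_i\,dx_i\in E$ satisfy $\overline\omega=0$. Then $f_2,\ldots,f_\ell$
vanish along $H$, and $f_1=-\sum_{i\ge2}x_if_i/x_1$ has no pole there. So
$\omega/\alpha\in E$, which shows that $N\simeq\overline E=\overline M$. The comparison of
$\overline M$ with $Z$ reduces to $\ell=2$ exactly as in Lemma \ref{restriction}. There $E$
is generated by $(x_1dx_2-x_2dx_1)/Q$, whose image is a nonzero constant times the
generator $dx_2/x_2^{|\A|-1}$ of $Z$.
\owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{ZY}}.
All four conditions hold if $\ell\le3$, so let $\ell\ge4$. By Lemma \ref{local} (3), the
$\oS$-module $N$ is free away from $\m$. By Lemma \ref{Ziegler} and Proposition
\ref{CA} (4) it agrees with $Z$ there. So $Z$ is free away from $\m$, and $Z/N$ has finite
length. Corollary \ref{criterion} now gives $(1)\Leftrightarrow(2)$ and
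$(3)\Leftrightarrow(4)$.

Suppose that $\pd_SE\le\ell-3$. Then Lemma \ref{quotient}, applied to $\alpha E\subset E$,
shows that $N$ is reflexive. So $N=Z$, and $\pd_SM=\pd_{\oS}Z$ by (\ref{pdE}). This proves
$(2)\Rightarrow(4)$. For the converse, assume (4) and $\ell\ge5$. We must show that
$\pd_SE\le\ell-3$. Since $E$ is reflexive, this means that $W:=\Ext_S^{\ell-2}(E,S)$
vanishes.

We use a module version of Yoshinaga's argument in \cite{Y}. In the exact sequence
$$
\Ext_S^{\ell-2}(Z,S)\to\Ext_S^{\ell-2}(N,S)\to\Ext_S^{\ell-1}(Z/N,S)
$$
both ends are zero, because $\pd_SZ\le2<\ell-2$ and $Z/N$ has finite length. So the middle
term is zero, and the sequence $0\to E\stackrel{\cdot\alpha}{\to}E\to N\to0$ shows that
$\alpha$ acts injectively on $W$. On the other hand, the graded module $W$ vanishes at all
primes of height less than $\ell$ by Proposition \ref{CA} (3), so a power of $\m$ kills it.
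Hence $W=0$.
\owari

\end{document}
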